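\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\bq}{{\bf q}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bT}{{\bf T}}
\newcommand{\dgr}{d^{\rm gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\def\eps{\varepsilon}
\def\cq{$\hfill \square$\medskip}
\def\proof{\noindent{\bf Proof. }}
\def\rems{\noindent{\bf Remarks. }}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\title{A first moment proof of the sphericity of scaling limits of
  random quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scaling limits of uniform planar quadrangulations are homeomorphic to
the $2$-sphere, by a theorem of Le Gall \& Paulin. We obtain this
result by counting bottlenecks in the discrete maps. The count reduces
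to two random walk estimates, and it replaces Le Gall's analysis of the
points of the continuum tree that get identified in the limit, on which
earlier proofs are based.
\end{abstract}

\section{Introduction}

A quadrangulation is a connected graph drawn on the sphere, up to
orientation-preserving homeomorphism, with all faces of degree $4$.
Chassaing \& Schaeffer \cite{CS} showed that distances in a uniform
quadrangulation with $n$ faces are of order $n^{1/4}$, and Le Gall
\cite{LG07} that the rescaled maps converge along subsequences to
quotients of the continuum random tree. Le Gall \& Paulin \cite{LGP}
proved that these limits are spheres, by means of geodesic laminations
and Moore's theorem. Miermont \cite{M08} found a second proof, in which
one first excludes bottlenecks and then applies Whyburn's theory of
regular convergence. It is the one presented in the lecture notes
\cite{LGM}, and was extended to positive genus in \cite{Bet}. Both
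proofs depend on the hard part of \cite{LG07}, which says that certain
pairs of points of the continuum tree are {\em not} identified in the
limit, and rests on fine almost sure properties of the Brownian snake.

This note gives a proof in which that step disappears. In Schaeffer's
encoding, labels measure distances to a base vertex. They say little
about a bottleneck in general position, but a bottleneck {\em at the
base vertex} is plainly visible: a branch of the tree has large labels
at both ends and a small label in between. Such trees are easy to
count. We find that a uniform vertex lies within distance $\delta
n^{1/4}$ of a bottleneck that separates two other uniform vertices, far
from it, with probability $O(\delta^6)$. On the other hand, every ball
of radius $\delta n^{1/4}$ is very likely to contain a fraction at
least $\delta^5$ of the vertices. Since $6>5$, there is no bottleneck
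at all.

Here is the precise statement. Let $\bQ_n$ be the set of rooted
quadrangulations with $n$ faces. Each of them has $n+2$ vertices, and
\begin{equation}\label{eq:card}
\#\bQ_n=\frac{2\cdot 3^n\,(2n)!}{n!\,(n+2)!}\sim
\frac{2}{\sqrt{\pi}}\,12^nn^{-5/2}\, .
\end{equation}
We write $V(\bq)$ for the vertex set of $\bq$, $\dgr$ for its graph
distance, and $B(x,r)=\{v\in V(\bq):\dgr(x,v)\leq r\}$. A path in $\bq$
always means a path of edges. Compact metric spaces are considered up
to isometry and with the Gromov-Hausdorff topology, see \cite{BBI}. The
letter $C$ stands for a universal constant that may change from line to
line.

\begin{thm}[\cite{LGP}]\label{T1}
Let $\bq_n$ be uniform in $\bQ_n$. If $(V(\bq_n),n^{-1/4}\dgr)$
converges in distribution to $S$ along some subsequence, then $S$ is
almost surely homeomorphic to the $2$-sphere.
\end{thm}

\rems

\noindent$\bullet$ Extracting a subsequence is now known to be
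unnecessary \cite{LG13,M13}. We make no use of this.

\medskip

\noindent$\bullet$ Several ideas are borrowed. The reduction to
bottlenecks is the plan of \cite{M08}, where the case of a bottleneck
near the base vertex already appears as the easy one. The counting
scheme is that of Bouttier \& Guitter \cite{BG}, who read the length of
a minimal separating loop through the base vertex off the minimal label
on a branch, and computed its law. The function $w$ of Section
\ref{sec:chains} is due to Bouttier, Di Francesco \& Guitter
\cite{BDG}, and a Markov chain closely related to the one used there
appears in \cite{CD}. Playing a first moment bound at a typical point
against a lower bound on volumes is a familiar device, used for
geodesic stars in \cite{M13}. The contribution here is to observe that
this device, with a bound at fixed $n$ on the number of bottlenecks,
suffices for Theorem \ref{T1}.

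\medskip

\noindent$\bullet$ Quantitative bounds on short separating cycles in
the infinite-volume models were obtained by other methods in
\cite{LGL,Rie}.

\bigskip

Apart from textbook facts, three results are taken from the literature:
Bing's characterization of the sphere, Schaeffer's bijection, and the
convergence of the label process to a H\"older continuous limit. They
are stated in Sections \ref{sec:top} and \ref{sec:trees}. No knowledge
of continuum trees is required.

\section{Gromov-Hausdorff convergence and bottlenecks}\label{sec:top}

\begin{defn}
Let $r,R>0$. A triple $(x,y,z)$ of vertices of a quadrangulation is an
$(r,R)$-bottleneck if $\dgr(x,z)\geq R$, $\dgr(y,z)\geq R$, and every
path from $x$ to $y$ meets $B(z,r)$.
\end{defn}

We rely on the Kline sphere characterization, proved by Bing
\cite{Bing}.

\begin{thm}\label{T2}
Let $S$ be a compact, connected and locally connected metric space with
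more than one point. If every simple closed curve disconnects $S$, and
no pair of points does, then $S$ is homeomorphic to the $2$-sphere.
\end{thm}

The next statement is deterministic. It is a form of Whyburn's theorem
that limits of spheres are trees of spheres, or cactoids (see
\cite{Why,Dott}). Deriving it from Theorem \ref{T2} lets us work with
the graphs themselves, without turning them into metric surfaces.

\begin{prp}\label{P1}
Let $\bq_n$ be quadrangulations such that $(V(\bq_n),n^{-1/4}\dgr)$
converges to a compact space $S$ as $n\to\infty$ along some sequence.
Assume that $S$ is neither a point nor homeomorphic to the $2$-sphere.
Then there exists $\eps>0$ such that, for every $\delta>0$, the map
$\bq_n$ has a $(\delta n^{1/4},\eps n^{1/4})$-bottleneck for all large
$n$ in the sequence.
\end{prp}

\proof Embed the rescaled vertex sets and $S$ isometrically in one
compact space $(Y,d)$, so that the convergence holds in the Hausdorff
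sense \cite[Lemma A.1]{GPW}. As a limit of metric graphs, $S$ is a
geodesic space \cite[Theorem 7.5.1]{BBI}. Hence it is connected and
locally connected, and its connected open subsets are path connected.
Since adjacent vertices are at distance $n^{-1/4}\to0$, we can pass
between paths in $\bq_n$ and in $S$ as follows.
\begin{itemize}
\item[(a)] Any sequence of paths in the maps $\bq_n$ has a subsequence
  converging in the Hausdorff sense to a connected subset of $S$.
\item[(b)] Any continuous path in $S$ is a uniform limit of paths in
  $\bq_n$, whose endpoints may be any vertices converging to its own.
  (Approximate finitely many points of the path, and join them by
  geodesics.)
\end{itemize}

{\em Step 1: every simple closed curve $J$ disconnects $S$.} Extend a
homeomorphism from $J$ onto the unit circle to a continuous map
$f:Y\to\mathbb{C}$, and let $U=\{|f|\geq 1/2\}$. For large $n$, uniform
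continuity allows us to give each oriented edge $uv$ with $u,v\in U$
the angle $\arg(f(v)/f(u))\in(-\pi/2,\pi/2)$. The total angle of a
closed path in $U$ belongs to $2\pi\mathbb{Z}$, so it vanishes if the
path has length at most $4$. By (b), $J$ is a uniform limit of closed
paths, whose total angle is $\pm2\pi$ for large $n$. Splitting them at
repeated vertices, we get simple cycles $\gamma_n$ with nonzero total
angle, at vanishing distance from $J$ throughout.

Each of the two Jordan domains of $\gamma_n$ contains a vertex outside
$U$. Otherwise, summing angles around the faces of that domain would
give total angle $0$ for $\gamma_n$. Call these two vertices $x_n,y_n$.
Along a subsequence they converge to points $x,y\in S\setminus J$. If
$S\setminus J$ were connected, it would contain a path from $x$ to $y$.
By (b), $x_n$ and $y_n$ would then be joined by a path avoiding
$\gamma_n$ for large $n$, which is impossible.

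\medskip

{\em Step 2: finding the bottleneck.} By Step 1 and Theorem \ref{T2},
there are distinct points $z,z'$, and points $x,y$ in different
components of $S\setminus\{z,z'\}$. Take vertices $x_n,y_n,z_n,z'_n$
converging to them, and $0<\eps<d(\{x,y\},\{z,z'\})$. It is enough to
treat $\delta<\min(\eps,d(z,z')/2)$. Let $B=B(z_n,\delta n^{1/4})$ and
$B'=B(z'_n,\delta n^{1/4})$. For large $n$, the vertices $x_n,y_n$ are
at graph distance at least $\eps n^{1/4}$ from $z_n,z'_n$, no face
touches both $B$ and $B'$, and by (a) every path from $x_n$ to $y_n$
meets $B\cup B'$. We must show that one of the two balls meets all
these paths.

Let $A$ be the set of vertices that can be reached from $x_n$ while
avoiding $B\cup B'$, so that $y_n\notin A$. An edge with exactly one
end in $A$ has its other end in $B$ or in $B'$. Call it red in the
first case. The contour of a face has an even number of steps entering
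or leaving $A$, and if one of them is red then all are. So each face
contour has an even number of red steps. On the sphere, every closed
path is a sum of face contours modulo $2$. Therefore the number of red
steps has the same parity for all paths from $x_n$ to $y_n$. This
number is zero for a path avoiding $B$, and odd for a path avoiding
$B'$, so these two kinds of path cannot both exist. Thus
$(x_n,y_n,z_n)$ or $(x_n,y_n,z'_n)$ is the required bottleneck. \cq

\section{Quadrangulations}

\subsection{Tree encoding}\label{sec:trees}

A labeled tree is a plane tree with integer labels on its vertices,
differing by at most $1$ along each edge. Let $\bT_n$ be the set of
rooted labeled trees $(\bt,\bl)$ with $n$ edges and root label $0$.
Write $v_0,\ldots,v_{2n}$ for the vertices met along the contour of
$\bt$, and $L_i=\bl(v_i)$, interpolated linearly between integers.

The pointed version of Schaeffer's bijection (see \cite{CS,LGM}) is a
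two-to-one map from $\{(\bq,z):\bq\in\bQ_n,\ z\in V(\bq)\}$ onto
$\bT_n$. The vertex set of $\bt$ is $V(\bq)\setminus\{z\}$, and the
construction has the following elementary properties.
\begin{itemize}
\item[(i)] $\dgr(z,v)=\bl(v)-\min\bl+1$ for every vertex $v$ of $\bt$.
\item[(ii)] Neighbors in $\bt$ are incident to a common face of $\bq$,
  so their distance in $\bq$ is at most $2$.
\item[(iii)] $\dgr(v_i,v_j)\leq L_i+L_j-2\min_{i\leq k\leq j}L_k+2$ for
  $i<j$.
\end{itemize}
If $z$ is a uniform vertex of $\bq_n$, the associated tree is uniform
in $\bT_n$. Its label process $L^n$ satisfies
\begin{equation}\label{eq:conv}
\left(n^{-1/4}L^n_{2nt}\right)_{0\leq t\leq1}\longrightarrow
(Z_t)_{0\leq t\leq 1}
\end{equation}
in distribution for the uniform topology, where $Z$ is almost surely
nonconstant and H\"older continuous of every order less than $1/4$
\cite{CS,LGM}. (It is a multiple of the head of the Brownian snake, but
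these two properties are all we need.)

\subsection{Estimates on the volumes of balls}

The following is a standard consequence of H\"older continuity.

\begin{lmm}\label{Lvol}
As $\delta\to0$,
$$p(\delta):=\limsup_{n\to\infty}\,\PP\left(\exists\, x\in
V(\bq_n):\#B(x,\delta n^{1/4})<\delta^5n\right)\longrightarrow 0\, .$$
\end{lmm}

\proof Let $\delta<1$, $m=\lceil\delta^5n\rceil$ and
$\omega_n=\max_{|i-j|\leq 2m}|L^n_i-L^n_j|$. Each vertex of the tree
belongs to a stretch of $2m$ consecutive contour steps. This stretch
uses each edge at most twice, so it visits at least $m$ vertices, and
by (iii) their mutual distances are at most $2\omega_n+2$. Since $z$ is
adjacent to a vertex of the tree, every ball of radius $2\omega_n+3$ in
$\bq_n$ has at least $m$ vertices. By (\ref{eq:conv}),
$$p(\delta)\leq\PP\Big(2\sup_{|s-t|\leq\delta^5}|Z_s-Z_t|\geq
\delta\Big)\, .$$
The supremum is almost surely $o(\delta)$, because $Z$ is H\"older of
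some order greater than $1/5$. \cq

\subsection{Estimates on chains of trees}\label{sec:chains}

Give mass $\frac12 12^{-s}$ to each rooted labeled tree with $s$ edges
and root label $i$. This is a probability measure $P_i$, namely the law
of a Galton-Watson tree with offspring distribution $(2^{-j-1})_{j\geq
0}$ and independent uniform label increments in $\{-1,0,1\}$.

A {\em chain} from $l_0$ to $l_m$ consists of a sequence of integers
$l_0,\ldots,l_m$ with $m\geq0$ and steps in $\{-1,0,1\}$, called its
spine, and of two rooted labeled trees for each step $(l_{j-1},l_j)$,
with root labels $l_{j-1}$ and $l_j$. Its {\em size} is $m$ plus the
total number of edges of these $2m$ trees, and its {\em weight} is
$12^{-{\rm size}}$. Chains can be reversed, translated, and cut at a
point of the spine, and the weight is multiplicative under cutting.
Since $\frac1{12}=\frac13\cdot\frac12\cdot\frac12$,
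\begin{equation}\label{eq:weight}
\mbox{weight}=3^{-m}\times\mbox{product of the probabilities of the
  $2m$ trees}\, .
\end{equation}

Our first estimate is the cost of going down to a low label while
keeping all labels positive. It is the source of the exponent $6=3+3$.

\begin{lmm}\label{Lcost}
For integers $a\geq k\geq2$, let $u_k(a)$ be the total weight of the
chains from $a$ to $k$ whose spine stays in $[k,\infty)$ and whose
trees have only positive labels. Then $u_k(a)\leq C(k/a)^3$.
\end{lmm}

\proof Write $\overline{g}(x)=\frac13(g(x-1)+g(x)+g(x+1))$ for any
function $g$, and set
$$w(x)=1-\frac{2}{(x+1)(x+2)}=\frac{x(x+3)}{(x+1)(x+2)}\, .$$
A telescoping sum gives $\overline{w}(x)=1-2/(x(x+3))$, that is,
\begin{equation}\label{eq:w}
1/w(x)=2-\overline{w}(x)\, ,\qquad x>0\, .
\end{equation}
Let $W_t(i)$ be the $P_i$-probability that the tree has height less
than $t$ and only positive labels. Then $W_0=0$, $W_t(0)=0=w(0)$, and
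decomposing at the root gives $W_{t+1}(i)=1/(2-\overline{W_t}(i))$ for
$i\geq1$. By induction, $W_t(i)\leq w(i)$ for $i\geq0$. So the
probability that all labels are positive is at most $w(i)$, and by
(\ref{eq:weight}),
$$u_k(a)\leq\Sigma:=\sum_{(l_0,\ldots,l_m)}\ \prod_{j=1}^m
G(l_{j-1},l_j)\, ,\qquad G(i,j)=\tfrac13w(i)w(j)\, ,$$
where the sum is over all spines from $a$ to $k$ staying in
$[k,\infty)$.

Differentiating (\ref{eq:w}) gives $w'/w=w\,\overline{w'}$. This means
that the function
$$h(i)=\frac{w'(i)}{w(i)}=\frac{2(2i+3)}{i(i+1)(i+2)(i+3)}$$
satisfies $h(i)=\sum_{|j-i|\leq1}G(i,j)h(j)$ for $i\geq2$. Hence the
numbers $G(i,j)h(j)/h(i)$, for $i\geq k$ and $|j-i|\leq 1$, are the
transition probabilities of a Markov chain stopped at $k-1$. Started
from $a$, it reaches $k-1$ with probability
$$\Sigma\cdot G(k,k-1)\,h(k-1)/h(a)\leq 1\, .$$
The lemma follows, since $w(i)\geq2/3$ and $C^{-1}\leq i^3h(i)\leq C$
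for $i\geq1$. \cq

The second estimate will allow us to fix the number of faces. Call {\em
$K$-descent} a chain from $0$ to $-K$ whose spine visits $-K$ only at
its last point, with no constraint on the trees.

\begin{lmm}\label{Lsize}
For all integers $K\geq1$ and $s$, the total weight of the $K$-descents
of size $s$ is at most $CK^{-4}$.
\end{lmm}

\proof Let $T_j$ be the hitting time of $-j$ by a simple random walk
$X$ started from $0$. The hitting time formula and Stirling's formula
give
\begin{equation}\label{eq:hit}
\PP(T_j=t)=\frac jt\,\PP(X_t=-j)\leq
\frac{Cj}{t^{3/2}}\,e^{-j^2/(Ct)}\leq
\frac{C}{j^2}\min\Big(1,\frac{t^2}{j^4}\Big)\, .
\end{equation}
By (\ref{eq:weight}), the weights of $K$-descents form a probability
measure: run a walk with uniform steps in $\{-1,0,1\}$ until the time
$\tau$ when it hits $-K$, and attach $2\tau$ independent Galton-Watson
trees. The contours of these trees, each followed by a down step, form
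a simple random walk stopped on hitting $-2\tau$, and its duration is
twice the size of the chain. By (\ref{eq:hit}), the size equals $s$
with probability at most $C\,\EE[\tau^{-2}]$. Finally, $\tau$ is at
least the number of nonzero steps of the spine, which has the law of
$T_K$. Using (\ref{eq:hit}) again,
$$\EE[\tau^{-2}]\leq\EE[T_K^{-2}]\leq
CK^{-2}\sum_{t\geq1}\min(t^{-2},K^{-4})\leq CK^{-4}\, .$$ \cq

\section{Proof of Theorem \ref{T1}}

\begin{lmm}\label{Lcount}
For integers $n\geq1$ and $1\leq r<K$, the expected number of
$(r,2K)$-bottlenecks in $\bq_n$ is at most $Cn^{7/2}r^6K^{-8}$.
\end{lmm}

\proof Set $k=r+1$, so that $2\leq k\leq K$. Let $(x,y,z)$ be an
$(r,2K)$-bottleneck in some $\bq\in\bQ_n$, and encode $\bq$ by a tree
$\bt$ {\em using $z$ as the base vertex}. Note that $x\neq y$. By (ii),
the branch of $\bt$ from $x$ to $y$ can be completed into a path of
$\bq$ by inserting at most one vertex between consecutive ones. This
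path meets $B(z,r)$, so the branch meets $B(z,k)$. Translate the labels
so that their minimum on the branch is exactly $k$. By (i), each new
label is at least the distance of its vertex to $z$. In particular all
labels are positive, and those of $x$ and $y$ are at least $2K$.

Now forget the root, and view the tree as a chain whose spine is the
sequence of labels on the branch. Each edge of the branch, oriented
from $x$ to $y$, receives the subtree grafted on the left at its origin
and the subtree grafted on the right at its target; at $x$ and at $y$
there is a single subtree to assign. We obtain a chain of size $n$ with
positive labels, whose spine satisfies
$$l_0\geq 2K\, ,\qquad l_m\geq 2K\, ,\qquad \min_j l_j=k\, .$$
Let $N$ be the number of such chains. Each of them comes from at most
$4n$ quadruples $(\bq,x,y,z)$, since there are $2n$ ways to root the
tree and the encoding is two-to-one. By (\ref{eq:card}), the
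expectation in the statement is at most
$$4nN/\#\bQ_n\leq Cn^{7/2}\cdot 12^{-n}N\, .$$

To bound the total weight $12^{-n}N$, cut each chain at the first visit
of its spine to $a=l_0-K$, and at its first visit to $k$. These visits
occur in this order, as $a\geq K\geq k$. The first piece is a translate
of a $K$-descent. The second piece is counted by $u_k(a)$, and the
third, once reversed, by $u_k(b)$ with $b=l_m\geq K$. When the last two
pieces are given, the size of the first is prescribed, as is its
endpoint. Lemmas \ref{Lsize} and \ref{Lcost} therefore give
$$12^{-n}N\leq CK^{-4}\sum_{a\geq K}u_k(a)\sum_{b\geq K}u_k(b)\leq
CK^{-4}\left(\frac{k^3}{K^2}\right)^2\leq Cr^6K^{-8}\, .$$ \cq

\begin{prp}\label{P2}
For every $\eps>0$,
$$\lim_{\delta\to0}\,\limsup_{n\to\infty}\,\PP\left(\bq_n\mbox{ has a
  $(\delta n^{1/4},\eps n^{1/4})$-bottleneck}\right)=0\, .$$
\end{prp}

\proof The point is that one bottleneck produces many. Take
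$0<2\delta<\eta\leq\eps/4$, and put $r=\lfloor\delta n^{1/4}\rfloor$
and $K=\lfloor\eta n^{1/4}\rfloor$, so that $1\leq 2r<K$ for large $n$.
A $(\delta n^{1/4},\eps n^{1/4})$-bottleneck $(x,y,z)$ is an
$(r,4K)$-bottleneck. We claim that every triple
$$(x',y',z')\in B(x,K)\times B(y,K)\times B(z,r)$$
is then a $(2r,2K)$-bottleneck. Indeed, $x'$ and $y'$ are at distance
at least $3K-r\geq 2K$ from $z'$. Moreover, geodesics from $x$ to $x'$
and from $y'$ to $y$ avoid $B(z,r)$. So any path from $x'$ to $y'$ must
meet $B(z,r)$, which is contained in $B(z',2r)$.

Outside the events that define $p(\delta)$ and $p(\eta)$ in Lemma
\ref{Lvol}, there are at least $\delta^5\eta^{10}n^3$ such triples. By
Lemma \ref{Lcount}, the expected number of $(2r,2K)$-bottlenecks is at
most $C\delta^6\eta^{-8}n^3$ for large $n$. By Markov's inequality, the
$\limsup$ in the statement is at most
$$p(\delta)+p(\eta)+C\delta\,\eta^{-18}\, .$$
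Let $\delta\to0$, and then $\eta\to0$. \cq

We can now conclude. By Skorokhod's representation theorem, we may
assume that the convergence in Theorem \ref{T1} holds almost surely
along the given subsequence. By (i), the diameter of $\bq_n$ is at
least $\max L^n-\min L^n$. So by (\ref{eq:conv}) the diameter of $S$
stochastically dominates $\max Z-\min Z>0$, and almost surely $S$ is
not a point. Let $F_\eps$ be the event that, for every $\delta>0$, the
map $\bq_n$ has a $(\delta n^{1/4},\eps n^{1/4})$-bottleneck for all
large $n$ in the subsequence. Fatou's lemma and Proposition \ref{P2}
give $\PP(F_\eps)=0$. Almost surely none of the events $F_{1/j}$,
$j\geq1$, occurs, and then $S$ is homeomorphic to the $2$-sphere by
Proposition \ref{P1}. \cq

\end{document}
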